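\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[The Frobenius form of the Harbourne--Huneke conjecture]{The Frobenius
form of the\\Harbourne--Huneke conjecture is false}
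\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A15; Secondary 13A35, 14F18, 14N20}
\keywords{symbolic powers, Harbourne--Huneke conjecture, Frobenius powers,
multiplier ideals}

\begin{abstract}
  Harbourne and Huneke conjectured that
  $I^{(Nr)} \subseteq \mathfrak{m}^{(N-1)r}I^r$ for the ideal $I$ of a finite
  set of points in $\mathbf{P}^N$.
  The weaker containment $I^{(Nr)} \subseteq I^r$ is proved through a stronger
  statement about Frobenius powers, multiplier ideals, or $r$-th roots.
  We show that none of these three statements survives the insertion of the
  conjectured power of $\mathfrak{m}$ when $N \ge 26$.
  In particular, over every infinite field of characteristic $p > 0$ there are
  finite sets of points such that
  $I^{(Nq)} \not\subseteq \mathfrak{m}^{(N-1)q}I^{[q]}$ for all large powers $q$
  of $p$.
  The exponent $N-1$ must be lowered by an amount of order at least $\sqrt{N}$.
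  The conjecture for ordinary powers is not decided here.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
Let $K$ be a field, let $S$ be the homogeneous coordinate ring of $\PP^N_K$, and
let $\fm \subseteq S$ be the ideal generated by the variables.
If $I = \fp_1 \cap \cdots \cap \fp_s$ is the ideal of a finite set of
$K$-points, then its \textsl{symbolic powers} are the ideals
$I^{(n)} = \fp_1^n \cap \cdots \cap \fp_s^n$.
Harbourne and Huneke \cite[Conjecture 2.1]{HaHu13} conjectured that
\begin{equation}\label{eq:hh}
  I^{(Nr)} \subseteq \fm^{(N-1)r}I^r \qquad \text{for all } r \ge 1.
\end{equation}
When $K$ has characteristic $p > 0$ and $q$ is a power of $p$, the pigeonhole
principle and the flatness of Frobenius give $I^{(Nq)} \subseteq I^{[q]}$.
It is therefore natural to ask whether \eqref{eq:hh} comes from a containment
\begin{equation}\label{eq:frob}
  I^{(Nq)} \subseteq \fm^{(N-1)q}I^{[q]},
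\end{equation}
which we call the \textsl{Frobenius form} of the conjecture.\medskip

\par In this paper, we show that the answer is no, and that the failure grows
with $N$.
For $N \ge 3$, set
\[
  \Delta(N) \coloneqq \max\biggl\{ \frac{\ell(e+1)}{e+2\ell-1} \biggm|
  \ell,e \in \mathbf{Z},\ \ell \ge 2,\ e \ge 1,\ \ell(e+1) \le N+1 \biggr\}.
\]
The choice $(\ell,e) = (3,8)$ gives $\Delta(N) \ge 27/13 > 2$ for $N \ge 26$.
The choice $\ell = \lfloor \sqrt{(N+1)/2} \rfloor$ and $e = 2\ell-1$ gives
$\Delta(N) > \ell/2 > \sqrt{N/8} - 1/2$ for $N \ge 7$.

\begin{alphthm}\label{thm:frob}
  Let $K$ be an infinite field of characteristic $p > 0$, let $N \ge 3$, and let
  $a > N+1-\Delta(N)$ be a real number.
  Then, there is a finite set of $K$-points in $\PP^N_K$ whose ideal $I$
  satisfies
  \[
    I^{(Nq)} \not\subseteq \fm^{\lceil aq \rceil}I^{[q]}
  \]
  for all sufficiently large powers $q$ of $p$.
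  In particular, \eqref{eq:frob} fails for every $N \ge 26$.
\end{alphthm}

The containment $I^{(Nr)} \subseteq I^r$ is due to Ein, Lazarsfeld, and Smith
\cite{ELS01} and to Hochster and Huneke \cite{HH02}.
Harbourne and Huneke proposed \eqref{eq:hh} as an explanation for Chudnovsky's
conjectural inequality
\[
  \lim_{n \to \infty} \frac{\alpha(I^{(n)})}{n} \ge \frac{\alpha(I)+N-1}{N},
\]
where $\alpha$ denotes the least degree of a nonzero form in an ideal.
H\`a and Sivakumar \cite{HS26} recently proved this inequality in characteristic
zero, together with Demailly's generalization of it.
See \cite{PS26} for positive characteristic, and \cite{DH26} for further
results.
This progress rests on the Frobenius map, and Chudnovsky's inequality is exactly
what one gets from \eqref{eq:frob} by comparing initial degrees and letting
$q \to \infty$.
Theorem \ref{thm:frob} says that the inequality holds even though this
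containment does not.

\par As for \eqref{eq:hh} itself, Malara \cite{Mal26} deduced it for general
points from Demailly's inequality.
For arbitrary points in characteristic zero, Bisui, H\`a, and Mahato
\cite[Theorem 1.5]{BHM26} proved that $I^{(Nr)} \subseteq \fm^rI^r$ when
$N \ge 2$, which settles the case of the plane.
They ask whether the exponent of $\fm$ can be raised to the conjectured
value.\medskip

\par The proof in \cite{BHM26} bounds the degrees of the generators of a
multiplier ideal.
To see what such an argument would have to deliver in general, let $K = \CC$, and
let $F \in I^{(Nr)}$ be a nonzero form of degree $d$.
The multiplier ideal $\cJ(F^{1/r}) \subseteq S$ is contained in $I$, and
subadditivity \cite[Theorem 9.5.20]{Laz04} gives $F \in \cJ(F^{1/r})^r$.
Write $(I_{\le b})$ for the ideal generated by the forms in $I$ of degree at most
$b$.
If $\cJ(F^{1/r}) \subseteq (I_{\le d/r-a})$, then
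$F \in \fm^{\lceil ar \rceil}I^r$ for degree reasons.
Our second result shows that this cannot be arranged for $a = N-1$.

\begin{alphthm}\label{thm:mult}
  Let $N \ge 3$, and let $a > N+1-\Delta(N)$ be a real number.
  Then, there are a finite set of points in $\PP^N_\CC$ with ideal $I$, an
  integer $r \ge 1$, and a nonzero form $F \in I^{(Nr)}$ of degree $d$ such that
  \[
    \cJ(F^{1/r}) \not\subseteq (I_{\le d/r-a}).
  \]
\end{alphthm}

A third route to $I^{(Nr)} \subseteq I^r$, going back to the plus closure
argument sketched in \cite[p.\ 353]{HH02}, is to show that an $r$-th root of $F$
lies in $IB$ for a suitable faithfully flat algebra $B$.
In positive characteristic, no choice of $B$ yields the conjectured power of
$\fm$.

\begin{alphthm}\label{thm:root}
  Let $K$ be an infinite field of characteristic $p > 0$, let $N \ge 3$, and let
  $a > N+1-\Delta(N)$ be an integer.
  Then, there are a finite set of $K$-points in $\PP^N_K$ with ideal $I$, an
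  integer $r \ge 1$, and a form $F \in I^{(Nr)}$ with the following property:
  If $B$ is a faithfully flat $S_\fm$-algebra and $f \in B$ satisfies $f^r = F$,
  then $f \notin \fm^aIB$.
\end{alphthm}

These results fall short of deciding \eqref{eq:hh}.
The forms we construct do satisfy \eqref{eq:hh}, as we check in Remark
\ref{rem:ordinary}, and we know of no place where \eqref{eq:frob} has been stated
as a conjecture.
What we settle is whether the statements underlying the known proofs of
$I^{(Nr)} \subseteq I^r$ admit the conjectured improvement.
They do not, so a proof of \eqref{eq:hh} for all $N$ has to use more about
ordinary powers than these statements provide.\medskip

\par All three theorems come from one construction, which we now describe.
We use $\ell$ blocks of $e+1$ variables $x_i,z_{i,1},\ldots,z_{i,e}$.
A point of our set sits at a nonzero vertex of the cube $\{0,1\}^e$ in one block,
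and at one of $e+1$ points on the $x_j$-axis in every other block.
Interpolation on cubes and on grids then shows that no form in $I$ of degree less
than $\ell e$ involves a monomial dividing $(x_1\cdots x_\ell)^e$.
On the other hand, there is a weighted hyperplane arrangement of degree about
$\ell e+N+1-\ell$ that detects this monomial, and whose multiplicity at each
point is $N-(\ell-1)/(e+1)$.
The missing multiplicity is cheap to supply, because a polynomial of degree about
$2m$ can vanish to order $m$ on all of the cube except the origin, however large
$e$ is.
That fact is due, in a sharper form, to Sauermann and Wigderson \cite{SW22}.
After paying for it, we are left with a saving of $\ell(e+1)/(e+2\ell-1)$ in the
degree.

\subsection*{Outline}
In \S\ref{sect:prelims}, we prove two interpolation lemmas and record the facts
about multiplier ideals that we need.
In \S\ref{sect:construction}, we construct the points and the form $F$, and
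summarize their properties in Proposition \ref{prop:main}.
We deduce Theorems \ref{thm:frob}, \ref{thm:mult}, and \ref{thm:root} in
\S\ref{sect:proofs}.

\subsection*{Conventions}
The field $K$ is infinite throughout.
For a polynomial $G$ and a $K$-point $P$ of affine space, $\ord_P G$ is the
largest $n$ such that $G$ lies in the $n$-th power of the maximal ideal of $P$.
Orders add under products.
If $G$ is homogeneous and $P \ne 0$, then $\ord_P G \ge n$ if and only if
$G \in \fp^n$, where $\fp$ is the homogeneous ideal of the point of projective
space represented by $P$.
For a vector $v$ of non-negative integers, $\lvert v \rvert$ is the sum of its
entries.

\section{Preliminaries}\label{sect:prelims}
\subsection{Polynomials on the cube}
The first part of the next lemma is the identity behind the theorem of Alon and
F\"uredi on covering the cube \cite{AF93}.
The second part is a weak form of a construction in \cite{SW22}.
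We include proofs that work over any field.

\begin{lemma}\label{lem:cube}
  Let $e \ge 1$, and set $A = \{0,1\}^e - \{0\} \subseteq K^e$.
  \begin{enumerate}[label=$(\roman*)$,ref=\roman*]
    \item\label{lem:cube1}
      If $h \in K[z_1,\ldots,z_e]$ has degree less than $e$ and vanishes on $A$,
      then $h(0) = 0$.
    \item\label{lem:cube2}
      For every $m \ge 1$, there is a form $C \in K[x,z_1,\ldots,z_e]$ of degree
      $e+2m-2$ such that $C(1,0) = 1$ and $\ord_{(1,v)} C \ge m$ for all
      $v \in A$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A monomial of degree less than $e$ omits some variable, so its alternating sum
  over the cube is zero.
  Thus $\sum_{v \in \{0,1\}^e} (-1)^{\lvert v \rvert}h(v) = 0$, which proves
  $(\ref{lem:cube1})$.\smallskip

  \par For $(\ref{lem:cube2})$, let $J = (z_1^2-z_1,\ldots,z_e^2-z_e)$.
  This ideal is the product of the maximal ideals $\fn_v$ of the points
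  $v \in \{0,1\}^e$, and hence
  \[
    K[z]/J^m \simeq \prod_{v \in \{0,1\}^e} K[z]/\fn_v^m
  \]
  by the Chinese remainder theorem.
  The left-hand side is spanned over $K$ by the polynomials
  \[
    \prod_{k=1}^e z_k^{\epsilon_k}(z_k^2-z_k)^{\gamma_k},
    \qquad \epsilon \in \{0,1\}^e,\quad \lvert\gamma\rvert \le m-1,
  \]
  all of which have degree at most $e+2m-2$.
  There is therefore a polynomial of degree at most $e+2m-2$ that is congruent to
  $1$ modulo $\fn_0^m$ and lies in $\fn_v^m$ for all $v \in A$.
  We take $C$ to be its homogenization in degree $e+2m-2$.
\end{proof}

\subsection{Divided differences}
\begin{lemma}\label{lem:divdiff}
  Let $\zeta_0,\ldots,\zeta_e \in K$ be distinct.
  Then, there are $\lambda_0,\ldots,\lambda_e \in K$ such that the sums
  $L_n \coloneqq \sum_{b=0}^e \lambda_b\zeta_b^n$ satisfy $L_n = 0$ for
  $0 \le n < e$ and $L_e = 1$.
\end{lemma}
\begin{proof}
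  The Vandermonde matrix $(\zeta_b^n)_{0 \le b,n \le e}$ is invertible.
\end{proof}

\subsection{Multiplier ideals}
Let $X$ be a smooth affine complex variety, let $G$ be a nonzero regular function
on $X$, and let $r \ge 1$.
We write $\cJ(G^{1/r})$ for the multiplier ideal of the $\QQ$-divisor
$\frac{1}{r}\operatorname{div}(G)$.
We use the following facts from \cite[\S\S9.2 and 9.5]{Laz04}.
\begin{enumerate}[label=$(\arabic*)$,ref=\arabic*]
  \item\label{fact:snc}
    If $G = \prod_i T_i^{n_i}$ is a monomial on affine space, then
    $\cJ(G^{1/r})$ is generated by $\prod_i T_i^{\lfloor n_i/r \rfloor}$.
  \item\label{fact:smooth}
    Forming $\cJ(G^{1/r})$ commutes with isomorphisms, with restriction to open
    subsets, and with pullback along the projection $X \times Y \to X$ for $Y$
    smooth.
    It is unchanged when $G$ is multiplied by a unit.
  \item\label{fact:restriction}
    (Restriction theorem \cite[Theorem 9.5.1]{Laz04})
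    If $H \subseteq X$ is a smooth irreducible hypersurface and
    $G\rvert_H \ne 0$, then
    $\cJ\bigl((G\rvert_H)^{1/r}\bigr) \subseteq \cJ(G^{1/r}) \cdot \cO_H$.
\end{enumerate}

\section{The construction}\label{sect:construction}
We use the following notation for the rest of the paper.

\begin{notation}\label{notation:main}
  Fix integers $\ell \ge 2$ and $e \ge 1$ with $\ell(e+1) \le N+1$, and set
  $c = N+1-\ell(e+1)$.
  We name the $N+1$ variables of $S$ as
  \[
    x_i \quad (1 \le i \le \ell), \qquad
    z_{i,k} \quad (1 \le i \le \ell,\ 1 \le k \le e), \qquad
    y_1,\ldots,y_c,
  \]
  and we write $z_i = (z_{i,1},\ldots,z_{i,e})$.
  The variables other than $x_1,\ldots,x_\ell$ are called the \textsl{normal
  variables}, and $\fn \subseteq S$ is the ideal they generate.
  We set
  \[
    \fc \coloneqq \fn + (x_1^{e+1},\ldots,x_\ell^{e+1}).
  \]

  \par Let $A = \{0,1\}^e - \{0\}$.
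  Since $K$ is infinite, we can choose distinct elements
  $\zeta_0,\ldots,\zeta_e \in K$ and a linear form $\omega$ on $K^e$ that
  vanishes at no point of $A$.
  For $1 \le i \le \ell$, $v \in A$, and
  $\mathbf{b} = (b_j)_{j \ne i} \in \{0,\ldots,e\}^{\ell-1}$, let
  $P(i,v,\mathbf{b}) \in K^{N+1}$ be the vector with coordinates
  \[
    (x_i,z_i) = (1,v), \qquad
    (x_j,z_j) = \bigl(\zeta_{b_j}\omega(v),0\bigr) \quad (j \ne i), \qquad
    y_1 = \cdots = y_c = 0.
  \]
  We let $I \subseteq S$ be the ideal of the finite set of points of $\PP^N_K$
  represented by these vectors.
\end{notation}

\subsection{Forms of low degree}
\begin{lemma}\label{lem:lowdegree}
  Every form in $I$ of degree less than $\ell e$ lies in $\fc$.
\end{lemma}
\begin{proof}
  Suppose that $G \in I$ is a form of degree less than $\ell e$ that is not in
  $\fc$.
  Then, $G$ contains a monomial that properly divides $(x_1 \cdots x_\ell)^e$.
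  This monomial divides
  \[
    x_i^{e-1}\prod_{j \ne i} x_j^e
  \]
  for some $i$.
  After multiplying $G$ by the quotient, we may assume that $G$ has degree
  $\ell e-1$ and that the displayed monomial occurs in $G$ with coefficient
  $\tau \ne 0$.

  \par In $G$, set $x_i = 1$, set $z_j = 0$ for $j \ne i$, and set
  $y_1 = \cdots = y_c = 0$.
  The result has the form
  \[
    g = \sum_{\gamma} g_\gamma(z_i) \prod_{j \ne i} x_j^{\gamma_j},
    \qquad \deg g_\gamma \le \ell e-1-\lvert\gamma\rvert,
  \]
  where $\gamma = (\gamma_j)_{j \ne i}$.
  As $G$ is homogeneous, we have $g_{(e,\ldots,e)}(0) = \tau$.
  With notation as in Lemma \ref{lem:divdiff}, define
  \[
    h(z_i) \coloneqq \sum_{\gamma_j \ge e\ \text{for all}\ j}
    g_\gamma(z_i)\,\omega(z_i)^{\lvert\gamma\rvert-(\ell-1)e}
    \prod_{j \ne i} L_{\gamma_j}.
  \]
  This is a polynomial of degree at most $\ell e-1-(\ell-1)e = e-1$.
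  Since $\omega(0) = 0$ and $L_e = 1$, we have $h(0) = \tau$.

  \par Now let $v \in A$.
  Since $L_n = 0$ for $n < e$, we have
  \[
    \omega(v)^{(\ell-1)e}\,h(v)
    = \sum_\gamma g_\gamma(v)\,\omega(v)^{\lvert\gamma\rvert}
    \prod_{j \ne i} L_{\gamma_j}
    = \sum_{\mathbf{b}} \biggl(\prod_{j \ne i} \lambda_{b_j}\biggr)
    G\bigl(P(i,v,\mathbf{b})\bigr) = 0.
  \]
  Thus $h$ vanishes on $A$.
  Lemma \ref{lem:cube}$(\ref{lem:cube1})$ gives $\tau = h(0) = 0$, a
  contradiction.
\end{proof}

\subsection{Forms of high multiplicity}
For a nonzero polynomial $G \in S$, let $\operatorname{in}(G)$ be the sum of the
terms of $G$ that have least total degree in the normal variables.
This operation is multiplicative.
We consider the linear forms
\[
  X_{i,b} \coloneqq x_i - \zeta_b \sum_{j \ne i} \omega(z_j),
  \qquad 1 \le i \le \ell,\quad 0 \le b \le e.
\]
They satisfy $\operatorname{in}(X_{i,b}) = x_i$.
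At the vector $P(i,v,\mathbf{b})$, they take the values
\begin{equation}\label{eq:values}
  X_{i,b} = 1 \quad\text{for all } b, \qquad\qquad
  X_{j,b_j} = 0 \quad\text{for all } j \ne i.
\end{equation}
Fix $m \ge 1$, set $D = e+2m-2$, and let $C$ be a form of degree $D$ as in Lemma
\ref{lem:cube}$(\ref{lem:cube2})$.
Let $Y$ be the product of all $\ell e+c$ normal variables, and set
\[
  U \coloneqq Y^{e+1}\prod_{i=1}^\ell \prod_{b=0}^e \prod_{k=1}^e
  (X_{i,b}-z_{i,k}),
  \qquad
  V \coloneqq \prod_{i=1}^\ell \prod_{b=0}^e C(X_{i,b},z_i).
\]

\begin{lemma}\label{lem:uv}
  Let $P$ be any of the vectors $P(i,v,\mathbf{b})$.
  Then, we have
  \begin{align*}
    \deg U &= (e+1)(2\ell e+c), &
    \deg V &= (e+1)\ell D,\\
    \operatorname{in}(U) &= Y^{e+1}(x_1\cdots x_\ell)^{e(e+1)}, &
    \operatorname{in}(V) &= (x_1\cdots x_\ell)^{(e+1)D},\\
    \ord_P U &\ge (e+1)N-(\ell-1), &
    \ord_P V &\ge (e+1)m+(\ell-1)D.
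  \end{align*}
\end{lemma}
\begin{proof}
  The degrees follow from the definitions.
  The initial forms follow from $\operatorname{in}(X_{i,b}-z_{i,k}) = x_i$ and
  from $\operatorname{in}\bigl(C(X_{i,b},z_i)\bigr) = x_i^D$, which holds because
  $C(1,0) = 1$.\smallskip

  \par For $\ord_P U$, we count linear factors that vanish at $P$, using
  \eqref{eq:values}.
  \begin{itemize}
    \item In the $i$-th block, each index $k$ contributes $e+1$ factors.
      These are the $e+1$ copies of $z_{i,k}$ if $v_k = 0$, and the $e+1$ forms
      $X_{i,b}-z_{i,k}$ if $v_k = 1$.
    \item In the $j$-th block for $j \ne i$, each index $k$ contributes $e+1$
      copies of $z_{j,k}$, as well as the form $X_{j,b_j}-z_{j,k}$.
    \item Each of $y_1,\ldots,y_c$ contributes $e+1$ factors.
  \end{itemize}
  Since $N = \ell e+c+\ell-1$, the total is
  \[
    (e+1)(\ell e+c)+(\ell-1)e = (e+1)N-(\ell-1).
  \]

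  \par For $\ord_P V$, note that the linear map $(X_{i,b},z_i)$ sends $P$ to
  $(1,v)$ for every $b$.
  Each of the $e+1$ factors $C(X_{i,b},z_i)$ therefore has order at least $m$ at
  $P$.
  For $j \ne i$, the linear map $(X_{j,b_j},z_j)$ sends $P$ to the origin, where
  $C$ has order $D$.
  Each of the $\ell-1$ factors $C(X_{j,b_j},z_j)$ therefore has order at least
  $D$ at $P$.
\end{proof}

We now balance $U$ against $V$.

\begin{proposition}\label{prop:main}
  Fix notation as in Notation \ref{notation:main}, and let $a$ be a real number
  such that
  \[
    a > N+1-\frac{\ell(e+1)}{e+2\ell-1}.
  \]
  Then, there are an integer $r \ge 1$ and a nonzero form $F \in I^{(Nr)}$ of
  degree $d$ such that:
  \begin{enumerate}[label=$(\roman*)$,ref=\roman*]
    \item\label{prop:main1}
      $d/r-a < \ell e$; and
    \item\label{prop:main2}
      $\operatorname{in}(F) = Y^{\mu r}(x_1\cdots x_\ell)^{\nu r}$ for rational
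      numbers $0 < \mu < 1$ and $0 < \nu < e+1$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Set $\eta = (\ell-1)/(e+1)$ and
  \[
    \kappa_0 = \frac{\eta}{\frac{1}{2}+\eta} = \frac{2(\ell-1)}{e+2\ell-1}.
  \]
  Then $0 < \kappa_0 < 1$, and the hypothesis reads $a > N+1-\ell(1-\kappa_0)$.
  We make three choices in turn.
  First, choose a rational number $\kappa$ with $\kappa_0 < \kappa < 1$ and
  \begin{equation}\label{eq:kappa}
    a > N+1-\ell(1-\kappa).
  \end{equation}
  Second, since $\kappa(\frac{1}{2}+\eta) > \eta$ and $m/D \to \frac{1}{2}$ as
  $m \to \infty$, we can choose $m$ such that $\kappa(m/D+\eta) > \eta$.
  Third, choose a rational number $0 < \mu < 1$ so close to $1$ that
  \begin{equation}\label{eq:mu}
    \mu(N-\eta)+\kappa\Bigl(\frac{m}{D}+\eta\Bigr) \ge N.
  \end{equation}

  \par Let $r \ge 1$ be an integer for which both exponents in
  \[
    F \coloneqq U^{\mu r/(e+1)}\,V^{\kappa r/((e+1)D)}
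  \]
  are integers.
  By Lemma \ref{lem:uv}, the order of $F$ at each vector $P(i,v,\mathbf{b})$ is
  at least $r$ times the left-hand side of \eqref{eq:mu}.
  Hence $F \in I^{(Nr)}$.
  The same lemma gives
  \[
    \frac{d}{r} = \mu(2\ell e+c)+\kappa\ell
    < 2\ell e+c+\kappa\ell = \ell e+N+1-\ell(1-\kappa),
  \]
  so $(\ref{prop:main1})$ follows from \eqref{eq:kappa}.
  Finally, it gives
  $\operatorname{in}(F) = Y^{\mu r}(x_1\cdots x_\ell)^{\nu r}$ with
  $\nu = \mu e+\kappa < e+1$, which is $(\ref{prop:main2})$.
\end{proof}

\section{Proofs of Theorems
\texorpdfstring{\ref{thm:frob}}{A},
\texorpdfstring{\ref{thm:mult}}{B}, and
\texorpdfstring{\ref{thm:root}}{C}}\label{sect:proofs}
Choose $\ell$ and $e$ attaining the maximum in the definition of $\Delta(N)$.
Given $a > N+1-\Delta(N)$, let $I$ be as in Notation \ref{notation:main}, and let
$r$, $F$, $d$, $\mu$, and $\nu$ be as in Proposition \ref{prop:main}.
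Note that $a > 0$, since $\Delta(N) \le \ell < N+1$.
Theorems \ref{thm:frob} and \ref{thm:root} both follow from the next lemma.

\begin{lemma}\label{lem:frob}
  Suppose that $K$ has characteristic $p > 0$.
  Then, for all sufficiently large powers $q$ of $p$, we have
  \[
    F^{\lceil q/r \rceil} \notin \fm^{\lceil aq \rceil}I^{[q]}.
  \]
\end{lemma}
\begin{proof}
  Write $n = \lceil q/r \rceil$, so that $n/q \to 1/r$ as $q \to \infty$.
  By Proposition \ref{prop:main}, for all large $q$ we have
  \begin{equation}\label{eq:largeq}
    \frac{dn}{q}-a < \ell e, \qquad \mu rn < q, \qquad \nu rn < (e+1)q.
  \end{equation}
  Suppose that $F^n \in \fm^{\lceil aq \rceil}I^{[q]}$ for such a $q$.
  Taking homogeneous components, we can write
  \[
    F^n = \sum_j H_jG_j^q,
  \]
  where the $G_j \in I$ and the $H_j$ are forms, $\deg H_j \ge aq$, and each
  summand has degree $dn$.
  Then $\deg G_j \le dn/q-a < \ell e$.
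  By Lemma \ref{lem:lowdegree}, every $G_j$ lies in $\fc$, and hence
  $F^n \in \fc^{[q]}$.

  \par The ideal $\fc^{[q]}$ is generated by the $q$-th powers of the normal
  variables and by the monomials $x_i^{(e+1)q}$.
  In particular, it contains every term of $F^n$.
  One of these terms is
  \[
    \operatorname{in}(F^n) = Y^{\mu rn}(x_1\cdots x_\ell)^{\nu rn},
  \]
  which is not in $\fc^{[q]}$ by \eqref{eq:largeq}.
  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frob}]
  Since $F \in I^{(Nr)}$, we have $F^{\lceil q/r \rceil} \in I^{(Nq)}$.
  The first assertion now follows from Lemma \ref{lem:frob}.
  If $N \ge 26$, then $\Delta(N) > 2$, and we may take $a = N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:root}]
  Suppose that $f \in \fm^aIB$.
  For every power $q$ of $p$, the element
  $F^{\lceil q/r \rceil} = f^{r\lceil q/r \rceil}$ is a multiple of $f^q$, and
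  hence
  \[
    F^{\lceil q/r \rceil} \in (\fm^aI)^{[q]}B \subseteq \fm^{aq}I^{[q]}B.
  \]
  Since $B$ is faithfully flat over $S_\fm$, this element lies in
  $\fm^{aq}I^{[q]}S_\fm$.
  Homogeneous ideals of $S$ are contracted from $S_\fm$, so it lies in
  $\fm^{aq}I^{[q]}$.
  For large $q$, this contradicts Lemma \ref{lem:frob}.
\end{proof}

In characteristic zero, we degenerate $F$ to its initial form.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
  By Proposition \ref{prop:main}$(\ref{prop:main1})$ and Lemma
  \ref{lem:lowdegree}, we have $(I_{\le d/r-a}) \subseteq \fc$.
  It therefore suffices to show that $\cJ(F^{1/r}) \not\subseteq \fc$.
  Suppose that $\cJ(F^{1/r}) \subseteq \fc$.

  \par Let $\sigma$ be the $\CC[t,t^{-1}]$-algebra automorphism of $S[t,t^{-1}]$
  that fixes each $x_i$ and multiplies each normal variable by $t$.
  Let $o$ be the degree of $\operatorname{in}(F)$ in the normal variables.
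  Then, $\widetilde{F} \coloneqq t^{-o}\sigma(F)$ lies in $S[t]$, and its image
  modulo $t$ is $\operatorname{in}(F)$.
  The ideal $\fc S[t,t^{-1}]$ is preserved by $\sigma$, so
  $(\ref{fact:smooth})$ gives
  \[
    \cJ(\widetilde{F}^{1/r})\,S[t,t^{-1}]
    = \sigma\bigl(\cJ(F^{1/r})\,S[t,t^{-1}]\bigr)
    \subseteq \fc S[t,t^{-1}].
  \]
  Because $t$ is a nonzerodivisor on $S[t]/\fc S[t]$, it follows that
  $\cJ(\widetilde{F}^{1/r}) \subseteq \fc S[t]$.
  The restriction theorem $(\ref{fact:restriction})$ for the hyperplane $t = 0$
  then yields
  \[
    \cJ\bigl(\operatorname{in}(F)^{1/r}\bigr) \subseteq \fc.
  \]
  By $(\ref{fact:snc})$ and Proposition \ref{prop:main}$(\ref{prop:main2})$, the
  left-hand side is generated by $(x_1 \cdots x_\ell)^{\lfloor \nu \rfloor}$.
  This monomial is not in $\fc$, since $\lfloor \nu \rfloor \le e$.
\end{proof}

\begin{remark}\label{rem:ordinary}
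  The form $F$ is not a counterexample to \eqref{eq:hh}.
  Suppose that $e \ge 2$, as is the case whenever $\ell(e+1)/(e+2\ell-1) > 2$.
  We may take $\mu$ close enough to $1$ that $e\mu \ge 1$ and $d \ge (N+1)r$.
  At each of our points, only one of the blocks $z_1,\ldots,z_\ell$ is nonzero,
  so the quadrics $z_{1,k}z_{2,k}$ lie in $I$.
  Since $F$ is divisible by $\prod_{k=1}^e (z_{1,k}z_{2,k})^{\mu r}$, it is
  divisible by a product of $r$ such quadrics, and hence
  \[
    F \in \fm^{d-2r}I^r \subseteq \fm^{(N-1)r}I^r.
  \]
  The Frobenius power $I^{[q]}$ cannot use these quadrics in the same way,
  because each normal variable occurs in
  $\operatorname{in}(F^{\lceil q/r \rceil})$ with exponent less than $q$.
\end{remark}

\end{document}
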